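\documentclass[11pt,a4paper]{article}
\pdfoutput=1
\usepackage{jheppub}
\usepackage{amssymb,amsmath,amsfonts}

\def\mN{\mathcal{N}}
\def\mI{\mathcal{I}}
\def\mIb{\overline{\mathcal{I}}}
\def\mD{\mathcal{D}}
\def\mDb{\overline{\mathcal{D}}}
\def\mA{\mathcal{A}}
\def\mT{\mathcal{T}}
\def\mH{\mathcal{H}}
\def\mJ{\mathcal{J}}
\def\mV{\mathcal{V}}
\def\Zb{\bar{Z}}
\def\Wb{\overline{W}}
\def\mb{\bar{m}}
\def\mub{\bar{\mu}}
\def\taub{\bar{\tau}}
\def\pa{\partial}
\def\ep{\epsilon}
\def\tr{\operatorname{tr}}

\title{The $\mN=1^*$ Free Energy on $S^4$ at Finite Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We study the free energy of the $SU(N)$ $\mN=1^*$ theory on $S^4$ away from the supergravity limit.
We show that the term linear in one of the three masses is, to all orders in the $\mN=2^*$ mass, a derivative of Pestun's free energy with respect to the complexified coupling.
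Localization therefore computes the cubic and quintic terms of the $\mN=1^*$ free energy for arbitrary mass matrices, at every $N$ and every coupling. We confirm the relation at two loops, to all orders in the mass.
When the anti-chiral masses vanish the leading mass dependence is cubic, which corrects a quadratic formula proposed earlier.

Through fifth order in the masses only one coefficient is left undetermined by localization. It is an integrated four-point function whose value in supergravity is known. We obtain its first three string corrections and its first weak coupling correction in closed form.
}

\begin{document}
\maketitle

\section{Introduction and summary of the results}

Sphere partition functions are among the few observables of four-dimensional gauge theories that can be followed from weak to strong coupling. With $\mN=2$ supersymmetry they reduce to matrix integrals \cite{Pestun}. Theories with $\mN=1$ supersymmetry can be placed on $S^4$ as well \cite{FS}, but no localization formula is known for them \cite{Knodel}.

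The best studied example is the $\mN=1^*$ theory, which is $\mN=4$ super Yang-Mills with the superpotential
\begin{equation}\label{superpot}
\sqrt2\, g_{YM} f^{abc}Z_1^aZ_2^bZ_3^c+W,\qquad W=\frac12 m_{ij}Z_i^aZ_j^a ,
\end{equation}
and a similar anti-chiral superpotential with masses $\mb_{ij}$. On the sphere $m$ and $\mb$ are independent symmetric matrices. We take the gauge group to be $SU(N)$, denote the radius of the sphere by $a$, and define
\begin{equation}
\mu=iam,\quad \mub=ia\mb,\quad
\tau=\frac{\theta}{2\pi}+\frac{4\pi i}{g_{YM}^2},\quad \tau_2=\operatorname{Im}\tau,\quad
\lambda=g_{YM}^2N,\quad c=\frac{N^2-1}{4}.
\end{equation}

The free energy $F=-\log Z$ of this theory has so far been computed in the supergravity limit, $N\to\infty$ and $\lambda\to\infty$. The dual solutions were constructed numerically in \cite{BEKOP}. Kim and Kim \cite{KimKim} found the terms quartic in the masses analytically, and several higher terms numerically. Kim and Shin \cite{KimShin} wrote the quartic terms as integrals of the $\mN=4$ four-point function and recovered the same values from the supergravity correlator. A continuation in the dimension from $S^3$ was explored in \cite{GMN}, but its prediction at sixth order disagrees with \cite{KimKim}. For the special case of $\mN=2^*$, the dual background is now known analytically \cite{Gautason,Gibson} and its leading string correction was studied in \cite{Stringy}.

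Kol \cite{Kol} considered the configuration
\begin{equation}\label{config}
m_{ij}=m\,\delta_{ij},\qquad \mb_{ij}=0,
\end{equation}
for which the bulk scalars do not back-react, and proposed $F=F_0-\frac{15}{128}N^2(ma)^2$, where $F_0$ is the free energy of the massless theory. As we explain in section \ref{FieldTheory}, a term of order $m^2$ is forbidden by the center of the $SU(3)$ flavor symmetry. The first allowed term is cubic. The purpose of this paper is to compute it, together with all the other terms through fifth order, without taking $N$ or $\lambda$ to infinity.

The theory with $\mu=\mub=\operatorname{diag}(\nu,\nu,0)$ is $\mN=2^*$. Its free energy,
\begin{equation}\label{F2star}
F_{2^*}(\nu,\tau,\taub)=F_0+F_2\,\nu^2+F_4\,\nu^4+\dots ,
\end{equation}
is given by Pestun's matrix model. We show that the response of this theory to the third mass, $\mu_3\equiv\mu_{33}$, is
\begin{equation}\label{response}
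\frac{\pa F}{\pa\mu_3}\bigg|_{\mN=2^*}=\mD\,(F_{2^*}-F_0),\qquad
\frac{\pa F}{\pa\mub_3}\bigg|_{\mN=2^*}=\mDb\,(F_{2^*}-F_0),
\end{equation}
where $\mD=i\tau_2\pa_\tau$ and $\mDb=-i\tau_2\pa_{\taub}$. This relation is our main result. It holds at every $N$ and $\tau$ and to all orders in $\nu$. Combining it with the flavor symmetry we find, for arbitrary mass matrices,
\begin{equation}\label{main}
\begin{aligned}
F={}&F_0+\frac12F_2\,t_1
+\left(\det\mu\;\mD+\det\mub\;\mDb\right)\left(F_2+\frac12F_4\,t_1\right)\\
&+\mA\,t_2+\left(\frac12F_4-\mA\right)\left(t_1^2-t_2\right)+O(\mu^6),
\end{aligned}
\end{equation}
where $t_k=\tr\left[(\mu\mub)^k\right]$. The quartic and quintic terms are scheme independent. The cubic term is defined up to a holomorphic counterterm, which does not suffice to remove it.

For the configuration \eqref{config} the result is $F=F_0+\mu^3\,\mD F_2+O(\mu^6)$. In the planar limit, at any 't Hooft coupling, it reads
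\begin{equation}\label{planarMain}
F=F_0+\frac{2\pi i N^2(ma)^3}{\sqrt\lambda}\int_0^\infty\frac{d\omega}{\sinh^2\omega}\,
J_1\!\left(\frac{\sqrt\lambda\,\omega}{\pi}\right)J_2\!\left(\frac{\sqrt\lambda\,\omega}{\pi}\right)+O(m^6).
\end{equation}

The only coefficient in \eqref{main} that the matrix model does not provide is $\mA$. We find that at strong coupling, in the planar limit,
\begin{equation}\label{Astrong}
\begin{aligned}
\mA=-\frac{N^2}{4}\bigg[&\frac15+\frac{4\pi^4}{525}
+\left(\frac{17}{2}-\frac{288\pi^4}{5005}\right)\frac{\zeta(3)}{\lambda^{3/2}}
+\left(\frac{193}{8}-\frac{72\pi^4}{221}\right)\frac{\zeta(5)}{\lambda^{5/2}}\\
&-\left(240-\frac{110592\pi^4}{46189}\right)\frac{\zeta(3)^2}{\lambda^{3}}+O(\lambda^{-7/2})\bigg],
\end{aligned}
\end{equation}
and at weak coupling, for any $N$,
\begin{equation}\label{Aweak}
\mA=-c\left[\zeta(3)-\frac{\lambda}{4\pi^2}\big(5\zeta(5)-3\zeta(4)\big)+O(\lambda^2)\right].
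\end{equation}
The $\lambda$-independent part of \eqref{Astrong} is the result of \cite{KimKim,KimShin}, and the leading term of \eqref{Aweak} is the free value. To our knowledge the corrections to both are new, as are \eqref{response} and the odd terms in \eqref{main}.

We begin in section \ref{FieldTheory} with the symmetries and the ambiguities of the free energy. In section \ref{WardSec} we derive the two Ward identities on which the rest of the paper is based, and in section \ref{FreeSec} we test them on a free multiplet. Section \ref{OddSec} contains the derivation of \eqref{response} and its two-loop check. The quartic term is treated in section \ref{QuarticSec}. We evaluate the free energy in section \ref{FreeEnergySec} and conclude in section \ref{conclusions}. The integrals that lead to \eqref{Astrong} and \eqref{Aweak} are computed in two appendices.

\section{Field theory}\label{FieldTheory}

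From now on $a=1$. We use the conventions of \cite{BEKOP}, in which the chiral multiplets are canonically normalized, and choose the sign of the Killing spinor for which the Lagrangian contains $+i(W+\Wb)$. The opposite choice reverses the signs of $\mu$ and $\mub$. The scalar mass terms are then
\begin{equation}\label{scalarMass}
\Zb^a_i\,(2-\mub\mu)_{ij}\,Z^a_j+\frac12\left(\mu_{ij}Z_i^aZ_j^a+\mub_{ij}\Zb_i^a\Zb_j^a\right).
\end{equation}

\subsection{Symmetries}

The massless theory has an $SU(3)$ flavor symmetry that commutes with the supercharges preserved on the sphere. The sphere is compact, so $F$ has an expansion in powers of $\mu$ and $\mub$ whose terms are invariant under $SU(3)$, and hence under $SL(3,\mathbb C)$.

A generic pair $(\mu,\mub)$ can be diagonalized by $SL(3,\mathbb C)$. Invariance under the diagonal subgroup allows a monomial $\prod_i\mu_i^{a_i}\mub_i^{b_i}$ only if $a_i-b_i$ is independent of $i$. Each invariant term is therefore a power of $\det\mu$ or of $\det\mub$, times a symmetric polynomial in the $\mu_i\mub_i$. Through fifth order the complete list is
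\begin{equation}\label{invariants}
t_1;\qquad \det\mu,\ \det\mub;\qquad t_1^2,\ t_2;\qquad t_1\det\mu,\ t_1\det\mub .
\end{equation}
In particular, for $\mub=0$ the free energy is a series in $\det\mu$. In the configuration \eqref{config} this is simply the statement that the center of $SU(3)$ multiplies $m$ by a cube root of unity. The $m^2$ term of \cite{Kol} is not compatible with this symmetry. The renormalized on-shell action in \cite{Kol} is in fact independent of $m$, and the quadratic term appears only after a further Legendre transform. No such transform is needed when the masses are held fixed as sources.

\subsection{Ambiguities}

The finite supersymmetric counterterms were classified in \cite{BEKOP}, extending \cite{GGK}. They are built from background chiral superfields with bottom components $\tau$ and $m/g_{YM}^{2/3}$, and they shift the free energy by
\begin{equation}\label{ambiguities}
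f_1(\tau,\taub)+f_2(\tau,\taub)\,t_1+\tau_2\left[f_3(\tau)\det\mu+\bar f_3(\taub)\det\mub\right].
\end{equation}
The function $f_3$ is holomorphic because it multiplies an F-term. The factor of $\tau_2$ comes from the normalization of the mass superfield. There are no counterterms beyond cubic order. We fix $f_1$ and $f_2$ by requiring that $F$ agree with Pestun's result for $\mN=2^*$ masses.

\subsection{The $\mN=2^*$ locus}

For $m=\mb=\operatorname{diag}(M,M,0)$ the Lagrangian is that of $\mN=2^*$ on $S^4$ \cite{BEFP}, with $Z_3$ in the vector multiplet and $\nu=iM$. The partition function is \cite{Pestun}
\begin{equation}\label{matrixModel}
e^{-F_{2^*}}=\int d^{N-1}\sigma\prod_{i<j}(\sigma_i-\sigma_j)^2\;
e^{i\pi(\tau-\taub)\tr\sigma^2}\,|Z_{\rm inst}|^2
\prod_{w}\frac{H(w\cdot\sigma)}{\sqrt{H(w\cdot\sigma+M)H(w\cdot\sigma-M)}} ,
\end{equation}
where $w$ runs over the $N^2-1$ weights of the adjoint representation and
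\begin{equation}\label{logH}
\log H(x)=\sum_{n\geq1}\frac{(-1)^n\zeta(2n+1)}{n+1}\,x^{2n+2}.
\end{equation}
On this locus $t_1=2\nu^2$ and $t_2=2\nu^4$. This fixes the coefficient of $t_1$ and one combination of the quartic coefficients in \eqref{main}. The odd invariants in \eqref{invariants} vanish there, and will be determined by moving off the locus to first order.

\section{Ward identities on $S^4$}\label{WardSec}

In this section we consider a gauge-invariant chiral multiplet $(O,\psi,f)$ in an arbitrary $\mN=1$ theory on $S^4$. In the old minimal formulation \cite{FS} we can normalize the components so that
\begin{equation}\label{susy}
\delta O=\ep\psi,\qquad \delta\psi=\ep f+\sigma^\mu\bar\ep\,\pa_\mu O,
\end{equation}
where $\sigma^{(\mu}\bar\sigma^{\nu)}=g^{\mu\nu}$, $\nabla_\mu\ep=-\frac i2\sigma_\mu\bar\ep$ and $\nabla_\mu\bar\ep=-\frac i2\bar\sigma_\mu\ep$. In stereographic coordinates, $ds^2=\Omega^2dx^2$ with $\Omega=2/(1+x^2)$, the Killing spinors are
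\begin{equation}\label{Killing}
\ep=\Omega^{1/2}\left(\eta-i\,x\cdot\sigma\,\bar\eta\right),\qquad
\bar\ep=\Omega^{1/2}\left(\bar\eta-i\,x\cdot\bar\sigma\,\eta\right),
\end{equation}
with $\eta,\bar\eta$ constant. The supersymmetric integral of the multiplet is
\begin{equation}\label{Idef}
\mI[O]=\int_{S^4}(f+3iO)=\int_{S^4}\left(\hat f+i(3-\Delta)O\right).
\end{equation}
The second form applies when $O$ is a chiral primary of dimension $\Delta$. In that case $\hat f=f+i\Delta O$ is the superconformal top component, whose R-charge is that of $O$ minus two. The same formulas hold for anti-chiral multiplets, whose integrals we denote by $\mIb$. With the auxiliary fields kept, the $\mN=1^*$ action is linear in the masses,
\begin{equation}\label{action}
S=S_{\mN=4}+\mI[W]+\mIb[\Wb].
\end{equation}

\subsection{One-point functions}

By $SO(5)$ invariance $\langle O\rangle$ is constant. The identity $\langle\delta\psi\rangle=0$ then gives $\langle f\rangle=0$. Since the volume of the sphere is $8\pi^2/3$,
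\begin{equation}\label{Ward1}
\langle\mI[O]\rangle=8\pi^2i\,\langle O\rangle .
\end{equation}
Relations of this type have been used to simplify holographic free energies \cite{BEFP,BEKOP}. The derivation is unchanged if we insert any $OSp(1|4)$ invariant, for example another $\mI$.

\subsection{Two-point functions}

Let $O$ and $O'$ have the same chirality, and write their connected correlator as $g(y)$, where $y=d^2/4$ and $d$ is the chordal distance. We place $O'$ at $x=0$, so that $y=x^2/(1+x^2)$, and take $\eta=0$ in \eqref{Killing}. Then $\ep(0)=0$ and $O'(0)$ is invariant. Using $\Omega^{-1}\pa_\mu g=x_\mu(1-y)g'$, the identity $\langle\delta\psi(x)\,O'(0)\rangle=0$ becomes
\begin{equation}\label{fO}
\langle f(x)O'(0)\rangle=-i(1-y)\,g'(y),\qquad x\neq0 .
\end{equation}
Suppose that $yg\to0$ as $y\to0$, and that $\langle fO'\rangle$ contains no delta function. The normalized measure on the sphere is $6y(1-y)dy$. Applying \eqref{Ward1} to $O'$ and integrating by parts, we get
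\begin{equation}\label{Ward2}
\begin{aligned}
\langle\mI[O]\,\mI[O']\rangle_c
&=8\pi^2i\cdot\frac{8\pi^2}{3}\int_0^1dy\,6y(1-y)\left[-i(1-y)g'+3ig\right]\\
&=-128\pi^4\int_0^1dy\,(1-y)\,g(y)
=-12\int_{S^4\times S^4}\frac{g}{d^2}.
\end{aligned}
\end{equation}
Only the bottom components appear in the final expression.

\section{The free chiral multiplet}\label{FreeSec}

Before turning to the gauge theory we apply these identities to one free multiplet with $W=\frac12mZ^2$. We will also need its propagator later. Let $\nu^2=\mu\mub$. By \eqref{scalarMass} the two real scalars have squared masses $h(3-h)$ with $h=1\pm\nu$, and the propagator of such a scalar is $\frac{\Gamma(h)\Gamma(3-h)}{16\pi^2}\,{}_2F_1(h,3-h;2;1-y)$. Subtracting the two hypergeometric series term by term gives
\begin{equation}\label{propagator}
\langle\Zb\Zb\rangle=-\frac{\mu}{16\pi^2}\,\phi_\nu(y),\qquad
\phi_\nu(y)=\frac{\pi\nu}{\sin\pi\nu}\,{}_2F_1(1+\nu,1-\nu;2;1-y).
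\end{equation}
For $\mub=0$ we have $\phi_0=-\log y/(1-y)$ and $\langle Z\Zb\rangle=1/(16\pi^2y)$. The equation of motion of the auxiliary field is $\bar f=-i(\mu Z+\Zb)$, and one can verify \eqref{fO} directly.

The term of order $\mu^2\mub^2$ in the free energy is $-\frac12\langle\mIb[\Wb]^2\rangle_c$, evaluated at $\mub=0$. With $g=\frac12\mb^2\langle\Zb\Zb\rangle^2$, equation \eqref{Ward2} gives
\begin{equation}\label{freeQuartic}
F\big|_{\mu^2\mub^2}=-\frac{(\mu\mub)^2}{8}\int_0^1dy\,\frac{\log^2y}{1-y}=-\frac{\zeta(3)}{4}(\mu\mub)^2 .
\end{equation}
This agrees with $\frac12\log H$, which is half the free energy of a hypermultiplet.

\section{The odd terms}\label{OddSec}

\subsection{The response to the third mass}

It follows from \eqref{action} and \eqref{Ward1} that, for any value of the masses,
\begin{equation}\label{dF}
\frac{\pa F}{\pa\mu_3}=4\pi^2\langle Z_3^aZ_3^a\rangle .
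\end{equation}
The right-hand side does not depend on the position of the operator, so we may place it at the north pole.

On the $\mN=2^*$ locus $Z_3^aZ_3^a$ is the Coulomb branch operator of dimension two. We use the following result of \cite{GI,GGIKKP}: the insertion of this operator at the north pole is equivalent to a derivative with respect to $\tau$, and the insertion of its conjugate at the south pole to a derivative with respect to $\taub$. The equivalence follows from an $OSp(2|4)$ Ward identity and includes the instanton contributions. It therefore holds in the massive theory too, where it was used in \cite{BCPW}.

The constant of proportionality can be read off from the classical term in \eqref{matrixModel}. For constant $Z_3$ the superpotential \eqref{superpot} gives the hypermultiplet the masses $M\pm\sqrt2g_{YM}\,w\cdot Z_3$. The localization locus is therefore $Z_3=\Zb_3=\sigma/(\sqrt2g_{YM})$, on which $Z_3^aZ_3^a=\tr\sigma^2/g_{YM}^2$. An insertion of $\tr\sigma^2$ is produced by $\frac{1}{i\pi}\pa_\tau$ acting on the partition function. Hence
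\begin{equation}\label{vev}
\langle Z_3^aZ_3^a\rangle=\frac{i\tau_2}{4\pi^2}\,\pa_\tau F_{2^*},\qquad
\langle\Zb_3^a\Zb_3^a\rangle=-\frac{i\tau_2}{4\pi^2}\,\pa_{\taub}F_{2^*}.
\end{equation}
Together with \eqref{dF} this gives $\pa_{\mu_3}F=\mD F_{2^*}$ in the scheme used for localization. The argument is a curved space version of a familiar one: in flat space the superpotential generated by $m_3$ is $m_3\langle\tr Z_3^2\rangle$, and this expectation value is a derivative of the prepotential \cite{Matone,Dorey}.

\subsection{The scheme}

Equation \eqref{vev} refers to a scheme that preserves $\mN=2$ supersymmetry when $\tau$ is promoted to a background $\mN=2$ chiral multiplet \cite{GI}. The coupling $m_3/g_{YM}^2$ is an auxiliary component of that multiplet. Such a scheme preserves $\mN=1$ supersymmetry in the presence of $m_3$, but it need not preserve $SU(3)$. It differs from an $SU(3)$ invariant scheme by local $\mN=1$ counterterms.

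We need only the counterterms that are linear in $m_3$ and independent of $\mb_3$. They do not involve dynamical fields, since $Z_3^aZ_3^a$ is protected at $M=0$ and there is no gauge-invariant operator of dimension one. They are even in $M$, because $(Z_1,Z_2)\to(iZ_1,-iZ_2)$ reverses the sign of $M$ and is a symmetry of both schemes. There are two possibilities.
\begin{enumerate}
\item The integrand of a D-term has dimension two. It can contain at most one mass besides $m_3$, so it is independent of $M$.
\item The integrand of an F-term has dimension three. It is either independent of $M$, or equal to $M^2m_3/g_{YM}^2$ times a holomorphic function of $\tau$.
\end{enumerate}
The $M$-independent terms describe the mixing of $Z_3^aZ_3^a$ with the curvature \cite{GGIKKP}. In an $SU(3)$ invariant scheme $\pa_{\mu_3}F$ vanishes at $M=0$, so their effect is to subtract $\mD F_0$. The remaining term is the ambiguity $f_3$ of \eqref{ambiguities}. This establishes \eqref{response}.

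The two sides of \eqref{response} have the same ambiguity. Indeed, $F_2$ is defined up to the sum of a holomorphic and an anti-holomorphic function, and so $\mD F_2$ is defined up to $\tau_2$ times a holomorphic function.

\subsection{The cubic and quintic terms}

By \eqref{invariants}, the terms of order three and five that are proportional to $\det\mu$ are $\det\mu\,(C_3+C_5t_1)$. Their derivative with respect to $\mu_3$ on the $\mN=2^*$ locus is $C_3\nu^2+2C_5\nu^4$. Comparing with \eqref{response} we find
\begin{equation}\label{C35}
C_3=\mD F_2,\qquad C_5=\frac12\mD F_4 ,
\end{equation}
and similarly for the conjugate terms. These are the odd terms in \eqref{main}.

At a single value of $\tau$ the cubic term can be changed at will. Its physical content, like that of $F_0$, lies in its dependence on the coupling. The combination that is unaffected by \eqref{ambiguities} is
\begin{equation}\label{anomaly}
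\tau_2^2\,\pa_{\taub}\left(\frac{C_3}{\tau_2}\right)=\frac i2\,\mathcal G_N(\tau,\taub),\qquad
\mathcal G_N=\tau_2^2\,\pa_\tau\pa_{\taub}\pa_M^2\log Z\big|_{M=0}.
\end{equation}
The function $\mathcal G_N$ is the integrated correlator of \cite{BCPW}, which was studied at finite $N$ in \cite{DGW}. It is not identically zero, so there is no supersymmetric scheme in which the cubic term is absent.

\subsection{A two-loop check}\label{twoLoop}

We now test \eqref{response}, including its sign, with a calculation that does not use localization.

Consider first the right-hand side. In perturbation theory $\mD=-\frac12\lambda\pa_\lambda$. In the Gaussian model $\langle\sum_w(w\cdot\sigma)^2\rangle=c\lambda/(2\pi^2)$. Expanding \eqref{matrixModel} to first order in $\lambda$ and using \eqref{logH}, we obtain
\begin{equation}\label{locSide}
\mD(F_{2^*}-F_0)=-\frac{c\lambda}{8\pi^2}\sum_{n\geq1}2(2n+1)\zeta(2n+1)\,\nu^{2n}+O(\lambda^2).
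\end{equation}

On the left-hand side, a term linear in $\mu_3$ must contain $\det\mu$. At order $g_{YM}^2$ it can only come from two insertions of the anti-chiral cubic superpotential $\Wb_3=\sqrt2g_{YM}f^{abc}\Zb_1^a\Zb_2^b\Zb_3^c$, since the other two-loop diagrams are invariant under separate phase rotations of the three multiplets. In the free massive theory \eqref{propagator} gives
\begin{equation}
\langle\Wb_3\Wb_3\rangle=-\frac{8c\lambda\,\nu^2\mu_3}{(16\pi^2)^3}\,\phi_\nu^2\,\phi_0 .
\end{equation}
This grows only logarithmically at short distances, and the contractions of $\bar f$ with $\Zb$ contain no delta function. We can therefore use \eqref{Ward2} to evaluate $-\frac12\langle\mIb[\Wb_3]^2\rangle$, with the result
\begin{equation}\label{diagSide}
\frac{\pa F}{\pa\mu_3}=-\frac{c\lambda}{8\pi^2}\,\nu^2I,\qquad I=-\int_0^1dy\,\log y\;\phi_\nu(y)^2 .
\end{equation}

To compute $I$ we set $y=e^{-r}$, $\chi=(1-y)\phi_\nu$ and $u=1/(e^r-1)$. The hypergeometric equation becomes $\chi''+\nu^2u\chi=0$, with $\chi(0)=0$. At large $r$,
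\begin{equation}
\chi=r+b+o(1),\qquad b=-\psi(1+\nu)-\psi(1-\nu)-2\gamma_E=2\sum_{n\geq1}\zeta(2n+1)\nu^{2n},
\end{equation}
where $\psi$ is the digamma function. In these variables $I=-\int_0^\infty ru'\chi^2dr$. Using $(\chi'^2+\nu^2u\chi^2)'=\nu^2u'\chi^2$ and integrating by parts twice,
\begin{equation}
\nu^2I=\int_0^\infty dr\left(\chi'^2-1+\nu^2u\chi^2\right)=b+2\nu^2\int_0^\infty dr\,u\chi^2 .
\end{equation}
The Wronskian of $\chi$ and $\pa\chi/\pa\nu^2$ shows that the last integral equals $db/d\nu^2$. Hence $\nu^2I=\pa_\nu(\nu b)$, which is the sum in \eqref{locSide}. The two sides agree to all orders in $\nu$.

The leading term, proportional to $\zeta(3)\,g_{YM}^2\det m$, comes from the same supergraph as the finite two-loop correction to the effective superpotential of a massless Wess-Zumino model \cite{JJW}.

\section{The quartic term}\label{QuarticSec}

The quartic term was related to the $\mN=4$ four-point function in \cite{ChesterPufu} for $\mN=2^*$ and in \cite{KimShin} for $\mN=1^*$, using the Ward identities for correlators of fermion bilinears. Equation \eqref{Ward2} gives a shorter derivation, and a form of the answer that is well suited for computing corrections.

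The quartic term is $-\frac12\langle\mIb[\Wb]^2\rangle_c$, evaluated at $\mb=0$ and at second order in $m$. We apply \eqref{Ward2} to the two anti-chiral insertions. Its assumptions are satisfied. By dimensional analysis $g$ grows at most like a power of $\log y$ at this order, and the coefficient of a delta function in $\langle\bar f\,\bar O\rangle$ has dimension one, so it cannot be of order $m^2$. We are left with $\langle\Wb\,\Wb\,\mI[W]^2\rangle_c$ in the superconformal theory, where $\mI[W]=\int(\hat f_W+iW)$. The operators $W$, $\hat f_W$ and $\Wb$ have R-charges $\frac43$, $-\frac23$ and $-\frac43$, so only the term with two $W$'s contributes. Thus
\begin{equation}\label{quartic}
F\big|_{\mu^2\mub^2}=-3\int_{(S^4)^4}\frac{\langle W(1)W(2)\Wb(3)\Wb(4)\rangle_c}{d_{34}^2}.
\end{equation}

The correlator is determined by one function $\mT(U,V)$ \cite{EPSS}, which we normalize as in equations (2.1) and (2.2) of \cite{ChesterPufu}. Define
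\begin{equation}
p_s=d_{12}^2d_{34}^2,\quad p_t=d_{14}^2d_{23}^2,\quad p_u=d_{13}^2d_{24}^2,\quad
U=\frac{p_s}{p_u},\quad V=\frac{p_t}{p_u},\quad \mH=\frac{\mT}{p_s^2\,p_u^2}.
\end{equation}
Crossing symmetry states that $\mH$ is symmetric in the four points. For $m_{ij}=v_iv_j$ the operator $W$ is $\sqrt{c/(8\pi^4)}$ times a unit normalized operator in the $\mathbf{20}'$. The two chiral polarizations are orthogonal, and so are the two anti-chiral ones. The remaining structures give
\begin{equation}\label{WWWW}
\langle WW\Wb\,\Wb\rangle_c=\frac{c^2}{64\pi^8}\left\{\frac{t_2}{c\,p_tp_u}
+p_s\mH\left[p_s\,t_2+(p_t+p_u)\left(t_1^2-t_2\right)\right]\right\}.
\end{equation}
The first term is the contribution of $4c$ free multiplets of each flavor, whose integral is given by \eqref{freeQuartic}. The coefficient $\mA$ is the quartic coefficient of the theory with a single mass, for which $t_1^2=t_2$. We conclude that
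\begin{equation}\label{Adef}
\mA=-\zeta(3)\,c-c^2\mJ,\qquad \mJ=\frac{3}{64\pi^8}\int_{(S^4)^4}d_{12}^4\,d_{34}^2\,\mH .
\end{equation}

This can be reduced to an integral over cross-ratios by averaging over the conformal group, as in \cite{ChesterPufu}. Let $\Phi=\bar D_{1111}(U,V)$ be the box function, $\bar D_{2211}=-\pa_U\Phi$ and $\Lambda=4V-(1+V-U)^2$. For a function $k(U,V)/p_u^3$ the average produces the contact diagram $D_{2211}$, and
\begin{equation}\label{crossRatio}
\frac{3}{64\pi^8}\int_{(S^4)^4}d_{12}^2\,\frac{k}{p_u^3}
=\frac1{4\pi}\int_{\Lambda>0}dU\,dV\sqrt\Lambda\;U\bar D_{2211}\,k .
\end{equation}
Since $\Phi/p_u$ is homogeneous of degree $-1$ in $(p_s,p_t,p_u)$, we may replace $U\bar D_{2211}$ by $\Phi/3$ when $k/p_u^3$ is symmetric. The normalization in \eqref{crossRatio} is then fixed by $k=1/(UV)$, for which both sides equal $\zeta(3)$ by \eqref{freeQuartic} and \eqref{boxIntegrals}. We obtain
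\begin{equation}\label{Jcross}
\mJ=\frac1{4\pi}\int_{\Lambda>0}dU\,dV\sqrt\Lambda\;\bar D_{2211}\,\mT .
\end{equation}
For $\mN=2^*$ masses the bracket in \eqref{WWWW} is symmetric, and \eqref{crossRatio} reproduces equation (2.16) of \cite{ChesterPufu} with its normalization. After crossing, the coefficient of $t_1^2-t_2$ gives the kernel in equation (3.28) of \cite{KimShin}.

\section{The Free Energy}\label{FreeEnergySec}

We now evaluate the coefficients in \eqref{main}.

\subsection{The chiral configuration}

From \eqref{logH} we have $(\log H)''(x)=2\int_0^\infty d\omega\,\omega\,(\cos2\omega x-1)/\sinh^2\omega$. In the planar limit at $M=0$ the eigenvalues fill a semicircle of radius $\sqrt\lambda/(2\pi)$, which gives the known result \cite{RZ,BCPW}
\begin{equation}
F_2=N^2\int_0^\infty\frac{\omega\,d\omega}{\sinh^2\omega}\left[1-\frac{4J_1(z)^2}{z^2}\right],\qquad z=\frac{\sqrt\lambda\,\omega}{\pi}.
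\end{equation}
Using $(J_1/z)'=-J_2/z$,
\begin{equation}\label{C3planar}
C_3=-\frac{2\pi N^2}{\sqrt\lambda}\int_0^\infty\frac{d\omega}{\sinh^2\omega}\,J_1(z)J_2(z),
\end{equation}
which is \eqref{planarMain}. The Mellin transform of $J_1J_2$ turns this into
\begin{equation}
C_3=-2N^2\int_{3-i\infty}^{3+i\infty}\frac{dp}{2\pi i}\left(\frac{\sqrt\lambda}{\pi}\right)^{p-2}
\frac{4^{1-p}\,\Gamma(p)^2\,\Gamma(2-\frac p2)\,\zeta(p-1)}{\Gamma(\frac p2)\Gamma(1+\frac p2)\Gamma(2+\frac p2)} .
\end{equation}
The poles at $p=2,0,-1,-3,\dots$ give the strong coupling expansion
\begin{equation}\label{C3strong}
C_3=-\frac{N^2}{4}\left[1-\frac{4\pi^2}{3\lambda}+\frac{24\zeta(3)}{\lambda^{3/2}}-\frac{30\zeta(5)}{\lambda^{5/2}}+O(\lambda^{-7/2})\right].
\end{equation}
The $1/\lambda$ term is proportional to $\tau_2$ and can be changed by a constant $f_3$. The other terms cannot be changed by any $f_3$ that keeps the planar free energy independent of $\theta$.

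The constant $-N^2/4$ does not appear in the holographic computations of \cite{BEKOP,Kol}. It is the derivative of the term $\frac12N^2\log\lambda$ in $F_2$, and it has the same status as that term and as $F_0=-\frac12N^2\log\lambda$. At fixed $\tau$ all three are local, and they are invisible in a holographic scheme that respects the $SL(2,\mathbb R)$ symmetry of supergravity.

In the supergravity limit we can go to all orders in the mass. There the theory acquires the bonus $U(1)_Y$ symmetry \cite{Intriligator}. One combination of $U(1)_Y$ and $U(1)_R$ leaves the $\mN=1$ supercharges invariant and rotates $\mu$ and $\mub$ by opposite phases. The on-shell action is therefore independent of $\mu$ at $\mub=0$, up to local terms, which are at most cubic. For the configuration \eqref{config} at $N=\lambda=\infty$ the mass expansion thus terminates,
\begin{equation}
F=F_0+\frac i4N^2(ma)^3 .
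\end{equation}
This replaces the formula of \cite{Kol}, in the scheme in which $F_0$ takes the value used there.

\subsection{The quartic and quintic terms}

At strong coupling we use the Mellin representation
\begin{equation}\label{Mellin}
\mH=\int\frac{ds\,dt}{(4\pi i)^2}\,\frac{\Gamma(\alpha)^2\Gamma(\beta)^2\Gamma(\gamma)^2}{p_s^\alpha\,p_t^\beta\,p_u^\gamma}\,\mathcal M,\qquad
(\alpha,\beta,\gamma)=\left(2-\frac s2,\,2-\frac t2,\,2-\frac u2\right),
\end{equation}
with $s+t+u=4$. The planar amplitude is \cite{ChesterPufu}
\begin{equation}\label{amplitude}
c\,\mathcal M=\frac{8}{(s-2)(t-2)(u-2)}+\frac{120\zeta(3)}{\lambda^{3/2}}
+\frac{630\zeta(5)}{\lambda^{5/2}}\mathcal M_2+\frac{5040\zeta(3)^2}{\lambda^3}\mathcal M_3+O(\lambda^{-7/2}),
\end{equation}
where $\mathcal M_2=s^2+t^2+u^2-3$ and $\mathcal M_3=stu-\frac14(s^2+t^2+u^2)-4$. As in \cite{ChesterPufu} we integrate this expansion term by term. The first term, together with the free part of \eqref{Adef}, contributes $-c\,(\frac15+\frac{4\pi^4}{525})$ to $\mA$ \cite{KimKim,KimShin}. In appendix \ref{contactApp} we show that
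\begin{equation}\label{Jvalues}
\begin{aligned}
120\,\mJ[1]&=\frac{17}{2}-\frac{288\pi^4}{5005}\approx2.895,\\
630\,\mJ[\mathcal M_2]&=\frac{193}{8}-\frac{72\pi^4}{221}\approx-7.610,\\
5040\,\mJ[\mathcal M_3]&=-240+\frac{110592\pi^4}{46189}\approx-6.770,
\end{aligned}
\end{equation}
from which \eqref{Astrong} follows. The weak coupling result \eqref{Aweak} is derived in appendix \ref{oneLoopApp}.

The remaining input is the $\mN=2^*$ coefficient \cite{ChesterPufu}
\begin{equation}
F_4=-\frac{N^2}{4}\left[1+\frac{16\zeta(3)}{\lambda^{3/2}}-\frac{48\zeta(5)}{\lambda^{5/2}}-\frac{24\zeta(3)^2}{\lambda^3}+O(\lambda^{-7/2})\right].
\end{equation}
By \eqref{C35} the quintic coefficient is
\begin{equation}
C_5=-\frac{N^2}{4}\left[\frac{6\zeta(3)}{\lambda^{3/2}}-\frac{30\zeta(5)}{\lambda^{5/2}}-\frac{18\zeta(3)^2}{\lambda^3}+O(\lambda^{-7/2})\right].
\end{equation}
It vanishes in the supergravity limit, as the bonus symmetry requires. It is an unambiguous effect of the string corrections.

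In the $SO(3)$ invariant sector, $\mu_{ij}=\mu\,\delta_{ij}$ and $\mub_{ij}=\mub\,\delta_{ij}$, the planar free energy is therefore
\begin{equation}
F=F_0+\frac32F_2\,\mu\mub+\left(\mu^3+\mub^3\right)\left(C_3+3C_5\,\mu\mub\right)+3\left(F_4-\mA\right)(\mu\mub)^2+O(\mu^6).
\end{equation}

\section{Concluding remarks and future directions}\label{conclusions}

Although the $\mN=1^*$ partition function is not known to localize, the part of it that is linear in one mass around the $\mN=2^*$ locus is computed by the $\mN=2^*$ matrix model. We used this observation to obtain the cubic and quintic terms at finite $N$ and $\tau$, and with them the leading mass dependence of the configuration \eqref{config}. The one quartic coefficient that lies outside localization was evaluated beyond leading order at both strong and weak coupling.

We have not obtained $\mA$ in closed form at intermediate coupling, and our methods do not determine the terms of sixth order. Among them is $(\det\mu)^2$, the next correction to \eqref{planarMain}. By \eqref{Ward2} it is related to the two-point function of $Z_3^aZ_3^a$ in the $\mN=2^*$ theory at all separations, whereas localization gives only the coincident limit.

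Equation \eqref{response} constrains every odd order in the masses. It could be tested by extending the analysis of \cite{Stringy} to $\mN=1^*$ backgrounds, for which $C_5$ and \eqref{Astrong} provide definite predictions. The Ward identities of section \ref{WardSec} do not rely on $\mN=4$ supersymmetry, so it would also be natural to apply them to superpotential deformations of other $\mN=2$ theories.

\appendix

\section{Contact diagrams}\label{contactApp}

We evaluate $\mJ$ for polynomial Mellin amplitudes by writing $\mH$ as an integral over $\mathbb H^5$ and using harmonic analysis (see for example \cite{CGP}).

\subsection{The radial integral}

For a bulk point at distance $\rho$ from the center of $\mathbb H^5$ let
\begin{equation}
K_i=\frac{1}{\cosh\rho-\sinh\rho\cos\theta_i},\qquad \xi_{ij}=K_iK_j\,y_{ij},
\end{equation}
where $\theta_i$ is the angle between the bulk point and the $i$-th boundary point. The Mellin representation of contact diagrams \cite{Penedones} states that for a vertex $\Xi=\prod_{i<j}\xi_{ij}^{n_{ij}}$,
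\begin{equation}\label{vertex}
\int_{\mathbb H^5}\Xi\prod_iK_i^4=\frac{5\pi^2\,2^{16}}{108}\,\mH[\mathcal M],\qquad
\mathcal M=\frac{(6)_n\prod_{i<j}(\gamma_{ij})_{n_{ij}}}{\prod_i(4)_{n_i}} .
\end{equation}
Here $n=\sum_{i<j}n_{ij}$, $n_i=\sum_jn_{ij}$, $\gamma_{12}=\gamma_{34}=\alpha$, $\gamma_{14}=\gamma_{23}=\beta$ and $\gamma_{13}=\gamma_{24}=\gamma$. Denoting the average over the boundary points by an overline, \eqref{Adef} becomes
\begin{equation}\label{radial}
\mJ=\frac2{15}\int_0^\infty d\rho\,\sinh^4\!\rho\;\;\overline{y_{12}^{-2}\,y_{34}^{-3}\,\xi_{12}^4\,\xi_{34}^4\,\Xi}\,.
\end{equation}

The spherical functions on $\mathbb H^5$ are $\varphi_x=\overline{K^{2+2ix}}$, and $-\nabla^2\varphi_x=4(1+x^2)\varphi_x$. For radial functions the transform $\tilde f=\int d\rho\sinh^4\!\rho\,f\varphi_x$ obeys
\begin{equation}\label{Plancherel}
\int_0^\infty d\rho\,\sinh^4\!\rho\,f_1f_2=\frac{16}{9\pi}\int_0^\infty dx\,x^2(1+4x^2)\,\tilde f_1\tilde f_2 .
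\end{equation}
We need the transform of $f_{n,j}=\overline{y_{12}^{-j}\xi_{12}^n}$. It follows from the standard three-point integrals in the bulk \cite{FMMR} and on the sphere \cite{Cardy},
\begin{equation}
\begin{aligned}
\int_{\mathbb H^5}\xi_{12}^nK_0^h&=\frac{\pi^2}{2}\,\frac{\Gamma(n+\frac h2-2)\Gamma(n-\frac h2)\Gamma(\frac h2)^2}{\Gamma(n)^2\Gamma(h)}\left(\frac{y_{12}}{y_{10}\,y_{20}}\right)^{h/2},\\
\overline{y_{12}^{-a_0}y_{20}^{-a_1}y_{10}^{-a_2}}&=36\,\frac{\Gamma(4-a_0-a_1-a_2)\prod_k\Gamma(2-a_k)}{\prod_{k<l}\Gamma(4-a_k-a_l)} .
\end{aligned}
\end{equation}
With $h=2+2ix$ these give
\begin{equation}\label{transform}
\tilde f_{n,j}=\frac{27}{4}\,\frac{|\Gamma(n-1+ix)|^2}{\Gamma(n)^2}\,\frac{|\Gamma(3-j+ix)|^2}{\Gamma(4-j)^2}\,\frac{\pi x\coth\pi x}{1+4x^2}.
\end{equation}
The value $j=3$ is reached as a limit from below. The limit is harmless because the factor $x^2$ in \eqref{Plancherel} cancels the pole of $|\Gamma(ix)|^2$.

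For $\Xi=1$, equations \eqref{radial}, \eqref{Plancherel} and \eqref{transform} give
\begin{equation}\label{spectral}
\mJ[\mathcal M]=\frac1{120}\int_{-\infty}^\infty\frac{dx}{2\pi}\,\frac{x^6(1+x^2)^2(4+x^2)^2}{1+4x^2}\,\Theta(x)\,P_{\mathcal M}(x),\qquad
\Theta=\frac{\pi^6\cosh^2\pi x}{\sinh^6\pi x},
\end{equation}
with $P_1=1$. The other vertices take the same form with different functions $P$, which we compute next.

\subsection{Vertices with derivatives}

Let $X=x^2$, $Y=9+X$ and $q_n=\tilde f_{n,j}/\tilde f_{4,j}$. Then $q_4=1$, $q_5=Y/16$ and $q_6=Y(Y+7)/400$. The vertex $\xi_{12}^k\xi_{34}^l$ has $P=q_{4+k}\,q_{4+l}$, and \eqref{vertex} gives
\begin{equation}\label{Palpha}
P_\alpha=\frac Y6,\qquad P_{\alpha^2}=\frac{Y^2}{42},\qquad P_{\alpha^3}=\frac{Y^2(Y-1)}{336}.
\end{equation}

To obtain the dependence on $\beta\gamma$ we use
\begin{equation}
\mV=(\xi_{13}+\xi_{24}-\xi_{14}-\xi_{23})^2=4\,\xi_{12}\,\xi_{34}\,(e_{12}\cdot e_{34})^2,
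\end{equation}
where $e_{ij}$ is the unit vector along $\nabla\log(K_i/K_j)$. The second equality follows from $\nabla\log K_i\cdot\nabla\log K_j=1-2\xi_{ij}$. In \eqref{radial} this vertex gives the inner product of two $SO(5)$ invariant tensors of the form $\overline{y^{-j}\xi^ne_\mu e_\nu}$.

An invariant symmetric tensor contains only scalar harmonics, namely $g_{\mu\nu}\varphi_x$ and $(\nabla_\mu\nabla_\nu-\frac15g_{\mu\nu}\nabla^2)\varphi_x$. Relative to $\varphi_x$, their squared norms are $5$ and $\frac{16}5(1+X)(9+4X)$. The corresponding components are determined by the trace of the tensor and by the double divergence of its traceless part. Let $b$ be the distance from the geodesic that joins the two boundary points. The metric is $db^2+\cosh^2\!b\,d\ell^2+\sinh^2\!b\,d\Omega_3^2$, with $\xi=1/\cosh^2b$ and $e=\cosh b\,d\ell$. In these coordinates
\begin{equation}
\nabla^\mu\nabla^\nu\left(\xi^ne_\mu e_\nu\right)=(2n-4)\xi^n-2n\,\xi^{n+1}.
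\end{equation}
By \eqref{transform}, the double divergence of the traceless part has the transform $(1+X)(\frac45-\frac2n)\tilde f_{n,j}$. The vertex $\xi_{12}^{n-5}\mV$ therefore has
\begin{equation}
P=4\,q_nq_5\left[\frac15+\frac18\left(\frac45-\frac2n\right)\frac{1+X}{9+4X}\right].
\end{equation}
For $n=5,6$, together with the amplitudes that follow from \eqref{vertex}, we get
\begin{equation}
\begin{aligned}
\mathcal M&=\tfrac{21}{1600}\left[41(4-\alpha)^2+16(4-\alpha)-162\beta\gamma\right],
&P&=\frac{Y^2(17Y-116)}{1280(4Y-27)},\\
\mathcal M&=\tfrac{7}{1000}\,\alpha\left[25(4-\alpha)^2+10(4-\alpha)-99\beta\gamma\right],\quad
&P&=\frac{Y^2(Y+7)(103Y-704)}{192000(4Y-27)}.
\end{aligned}
\end{equation}
Subtracting the terms given by \eqref{Palpha},
\begin{equation}
P_{\beta\gamma}=\frac{3Y^3-258Y^2+4592Y-20160}{168(4Y-27)},\qquad
P_{\alpha\beta\gamma}=\frac{Y(Y^3-101Y^2+1964Y-8960)}{448(4Y-27)}.
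\end{equation}
With $e_2=\alpha(4-\alpha)+\beta\gamma$ we have $\mathcal M_2=45-8e_2$ and $\mathcal M_3=-80+18e_2-8\alpha\beta\gamma$. Hence
\begin{equation}\label{P23}
P_{\mathcal M_2}=\frac{13X^3+53X^2+7X-108}{21(9+4X)},\qquad
P_{\mathcal M_3}=-\frac{(1+X)^2(2+X)(9+X)}{56(9+4X)}.
\end{equation}

These functions can be checked against the $\mN=2^*$ integrals. The $\mN=2^*$ kernel is equivalent to $U\Phi$, which is the scalar conformal partial wave with $x=0$, so those integrals are proportional to $P(0)$. We find $P_{\mathcal M_2}(0)=-\frac47$ and $P_{\mathcal M_3}(0)=-\frac1{28}$, in agreement with the ratios that follow from equation (2.17) of \cite{ChesterPufu}.

\subsection{The spectral integrals}

The function $\Theta$ is periodic under $x\to x+i$. It has double zeros at half-integer multiples of $i$, and near the origin $\Theta=x^{-6}-\frac{2\pi^4}{15}x^{-2}+O(1)$. Let $R$ be the rational function that multiplies $\Theta$ in \eqref{spectral}, and suppose that $R(iz)=Q(z+1)-Q(z)$, where $Q$ is rational with at most simple poles at half-integers. After moving the contour to $\operatorname{Im}x=-\frac12$, the integral is the residue of $Q\Theta$ at the origin:
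\begin{equation}\label{residue}
\int\frac{dx}{2\pi}\,R\,\Theta=\frac{2\pi^4}{15}\,Q_1-Q_5,\qquad Q=\sum_kQ_kz^k .
\end{equation}
After polynomial division we need only the following cases, in which $B_n$ denotes the Bernoulli polynomials and numbers:
\begin{equation}
\begin{array}{c|c|c|c}
R(iz)&Q&Q_1&Q_5\\ \hline
z^n&B_{n+1}(z)/(n+1)&B_n&\frac15\binom n4B_{n-4}\\[2pt]
(z^2-\frac14)^{-1}&-(z-\frac12)^{-1}&4&64\\[2pt]
(z^2-\frac94)^{-1}&-\frac13\left[(z-\frac32)^{-1}+(z-\frac12)^{-1}+(z+\frac12)^{-1}\right]&\frac{76}{27}&\frac{93376}{2187}
\end{array}
\end{equation}
Let $w_k$ and $w_*$ be the values of $120\,\mJ$ in \eqref{spectral} for $P=X^k$ and $P=1/(9+4X)$. Equation \eqref{residue} gives
\begin{equation}
\begin{aligned}
w_0&=\frac{17}{2}-\frac{288\pi^4}{5005},& w_1&=\frac{149}{6}-\frac{96\pi^4}{385},& w_2&=\frac{563}{6}-\frac{81696\pi^4}{85085},\\
w_3&=\frac{1095}{2}-\frac{9081504\pi^4}{1616615},\quad& w_*&=\frac{439}{6}-\frac{288\pi^4}{385}.&&
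\end{aligned}
\end{equation}
Finally, $120\,\mJ[1]=w_0$, and dividing out the polynomials in \eqref{P23},
\begin{equation}
\begin{aligned}
630\,\mJ[\mathcal M_2]&=\frac1{256}\left(208w_2+380w_1-743w_0-225w_*\right),\\
5040\,\mJ[\mathcal M_3]&=-\frac3{1024}\left(64w_3+688w_2+1076w_1+587w_0-675w_*\right).
\end{aligned}
\end{equation}
These are the values in \eqref{Jvalues}.

\section{The weak coupling correction}\label{oneLoopApp}

To first order in $\lambda$ the four-point function is $\mT=-\frac{\lambda}{8\pi^2c}\frac UV\Phi$ \cite{GPS,EHSSW}. We substitute this in \eqref{Jcross} and integrate by parts in $U$. There is no boundary term, since $\Lambda$ vanishes on the boundary. The correction to $\mA$ is
\begin{equation}
\delta\mA=\frac{c\lambda}{64\pi^3}\int\frac{dU\,dV}{UV\sqrt\Lambda}\,\Phi^2\left[U\Lambda+U^2(1+V-U)\right].
\end{equation}
The bracket is a cubic form in $(U,V,1)$, and by crossing we may average it over permutations. The average is $\frac23\Lambda(1+U+V)-2UV$, which is in turn equivalent to $2U\Lambda-2UV$. Therefore
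\begin{equation}\label{deltaA}
\delta\mA=\frac{c\lambda}{32\pi^3}\left[\int dU\,dV\sqrt\Lambda\,\frac{\Phi^2}{V}-\int\frac{dU\,dV}{\sqrt\Lambda}\,\Phi^2\right].
\end{equation}

We set $V=r^2$ and $U=1+r^2-2r\cos\theta$, so that $\sqrt\Lambda=2r\sin\theta$ and $dU\,dV=4r^2\sin\theta\,dr\,d\theta$. The regions $r<1$ and $r>1$ contribute equally, and for $r<1$
\begin{equation}
\Phi=\frac{2}{r\sin\theta}\sum_{n\geq1}\frac{1-n\log r}{n^2}\,r^n\sin n\theta .
\end{equation}
Orthogonality of the sines, together with $r\sin\theta/U=\sum_nr^n\sin n\theta$, gives
\begin{equation}\label{boxIntegrals}
\int dU\,dV\sqrt\Lambda\,\frac{\Phi}{UV}=12\pi\zeta(3),\qquad
\int dU\,dV\sqrt\Lambda\,\frac{\Phi^2}{V}=40\pi\zeta(5).
\end{equation}

For the last integral in \eqref{deltaA} we use that $\int_0^\pi d\theta\,\sin n\theta\sin l\theta/\sin^2\theta$ equals $\pi\min(n,l)$ when $n+l$ is even and vanishes otherwise. Then
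\begin{equation}
\int\frac{dU\,dV}{\sqrt\Lambda}\,\Phi^2=32\pi\,\Sigma,\qquad
\Sigma=\sum_{n+l\ \rm even}\frac{\min(n,l)}{n^2l^2}\left[\frac1{n+l}+\frac{nl}{(n+l)^3}\right].
\end{equation}
The terms with $n=l$ add up to $\frac58\zeta(4)$. For $n<l$ and $n+l=2k$ the summand is $\frac1{4k^2l^2}+\frac1{8k^3}(\frac1n+\frac2l)$. In terms of harmonic numbers, these terms add up to
\begin{equation}
\sum_{k\geq1}\left[\frac{H^{(2)}_{2k-1}}{(2k)^2}+\frac{2H_{2k-1}}{(2k)^3}\right]
-\sum_{k\geq1}\frac{H_k^{(2)}}{4k^2}+\sum_{k\geq1}\frac{H_{k-1}-2H_k}{8k^3}
=\left(\frac{25}{32}-\frac7{16}-\frac9{32}\right)\zeta(4)=\frac{\zeta(4)}{16}.
\end{equation}
The first sum equals $\frac12\sum_{n+l\ \rm even}n^{-2}l^{-2}$ by partial fractions. The other two follow from Euler's sums $\sum_kH_k^{(2)}/k^2=\frac74\zeta(4)$ and $\sum_kH_k/k^3=\frac54\zeta(4)$. Including the terms with $n>l$ we find $\Sigma=\frac34\zeta(4)$, and so
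\begin{equation}
\delta\mA=\frac{c\lambda}{4\pi^2}\big(5\zeta(5)-3\zeta(4)\big).
\end{equation}

\end{document}
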